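# A short proof of the square-root error estimate for Hamilton–Jacobi equations on a junction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guerand and Koumaiha proved that the Godunov scheme for a quasi-convex, flux-limited Hamilton–Jacobi equation on a junction converges at rate $1/2$ if the flux limiter is not minimal, and at rate $2/5$ if it is. We give a short, elementary proof under the same hypotheses. It treats both cases at once and gives the optimal rate $1/2$ in both. The variables are doubled only within a common branch, and the penalization is given by one explicit formula.

## 1. The result

### The equation

The junction $J$ consists of $N\ge1$ copies $J_1,\dots,J_N$ of $[0,\infty)$ glued at $0$. We identify a point of $J_\alpha$ with its coordinate. Each branch carries a Hamiltonian $H_\alpha\in C^2(\mathbb R)$ such that, for some $p_\alpha^0$,

$$
H_\alpha''(p^0_\alpha)>0,\qquad (p-p^0_\alpha)H_\alpha'(p)>0\ \text{ for }p\ne p^0_\alpha,\qquad \lim_{|p|\to\infty}H_\alpha(p)=+\infty. \tag{H}
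$$

Put $H_\alpha^+(p)=H_\alpha(\max\{p,p_\alpha^0\})$ and $H_\alpha^-(p)=H_\alpha(\min\{p,p_\alpha^0\})$, so that $H_\alpha=\max\{H_\alpha^+,H_\alpha^-\}$. For a flux limiter $A$, let

$$
F_A(q_1,\dots,q_N)=\max\Big\{A,\ \max_\beta H_\beta^-(q_\beta)\Big\}.
$$

All limiters $A\le A_0:=\max_\alpha\min H_\alpha$ give the same function, so we assume $A\ge A_0$. Given a Lipschitz function $u_0$ on $J$, consider

$$
\begin{cases}
u_t+H_\alpha(u_x)=0, & t>0,\ x\in J_\alpha\setminus\{0\},\\
u_t+F_A(\partial_1u,\dots,\partial_Nu)=0, & t>0,\ x=0,\\
u(0,\cdot)=u_0 .
\end{cases} \tag{1}
$$

A *test function* is continuous on $[0,\infty)\times J$ and $C^1$ on each $[0,\infty)\times J_\alpha$. The equations are understood in the viscosity sense: a test function touching $u$ from above at a point with $t>0$ satisfies the equation there with $\le$, and one touching from below satisfies it with $\ge$.

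Problem (1) is well posed [IM]. Its solution is globally Lipschitz for the usual reason: comparison with $u_0\pm Ct$ and with time translates bounds $u_t$, and coercivity then bounds $u_x$. The only fact we take from the literature is that $u$ is a Lipschitz viscosity solution.

### The scheme

The grid consists of the points $(n\Delta t,i\Delta x)$, $n,i\ge0$, on each branch. Let $D^+$ and $D^-$ be the forward and backward difference quotients in $x$. For a function $V$ on the spatial grid, put

$$
\mathcal H[V](x)=
\begin{cases}
\max\{H_\alpha^+(D^-V(x)),\,H_\alpha^-(D^+V(x))\}, & x\in J_\alpha\setminus\{0\},\\
F_A(D_1^+V(0),\dots,D_N^+V(0)), & x=0 .
\end{cases}
$$

The scheme of [CLM, GK] is

$$
U(t+\Delta t,\cdot)=U(t,\cdot)-\Delta t\,\mathcal H[U(t,\cdot)],\qquad U(0,\cdot)=u_0 .
$$

Let $\Lambda$ be the supremum of $\mathcal H[u_0]$ over the spatial grid. Then $\Lambda\ge A$, and $\Lambda$ is bounded independently of the mesh. We assume

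$$
\Delta t\,\max_{I_\alpha}|H_\alpha'|\le\Delta x\quad\text{for all }\alpha,\qquad\text{where } I_\alpha=[\underline p_\alpha,\overline p_\alpha]:=\{H_\alpha\le\Lambda\}. \tag{CFL}
$$

Put $h=\max\{\Delta t,\Delta x\}$.

> **Theorem.** Assume (H) and (CFL), and let $A\ge A_0$. There is a constant $C$, depending only on the Hamiltonians, on $A$ and on the Lipschitz constant of $u_0$, such that
> $$|U(t,x)-u(t,x)|\le C\sqrt{t\,h}$$
> at every grid point $(t,x)$.

In [GK] the CFL condition is imposed on intervals of positive length that depend only on the data and contain the $I_\alpha$ (their $-m^0$ is our $\Lambda$). It implies both (CFL) and $\Delta t\le C\Delta x$.¹ Under the hypotheses of [GK, Theorem 1.2] we therefore obtain

$$
\sup_{\text{grid points with }t<T}|U-u|\le C_T\,(\Delta x)^{1/2}\qquad\text{for every flux limiter }A .
$$

¹ *If those intervals are allowed to vary with the mesh through $m^0$, the bound $\Delta t\le C\Delta x$ still holds for small $\Delta x$. Either $u_0$ has slope $p^0_\alpha$ on each $J_\alpha$, and the intervals do not vary, or some initial discrete slope stays away from $p_\alpha^0$. For $\Delta x$ bounded below, the estimate follows from $|U-u|\le Ct$.*

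### Previous results

On $\mathbb R^d$ the rate $1/2$ is due to Crandall and Lions [CL]. On a junction, Costeseque, Lebacque and Monneau [CLM] introduced the scheme for $A=A_0$ and proved its convergence.

The best estimate I know of under (H) is that of Guerand and Koumaiha [GK]: order $1/2$ for $A>A_0$ and order $2/5$ for $A=A_0$. They ask whether $2/5$ is optimal.

For convex Hamiltonians, Carlini, Festa and Forcadel [CFF] give an estimate of order $1/2$ for monotone consistent schemes and apply it to a semi-Lagrangian scheme; see also [CCP]. Morfe [M] treats non-convex Hamiltonians with Kirchhoff conditions, with a smaller exponent for the time-dependent problem. A simplified proof of the comparison principle for (1) is given in [BBCI].

### What is new

The proof in [GK] first convexifies the Hamiltonians and then penalizes with the minimal action of a control problem on $J$. That function has to be computed region by region, shown to satisfy a compatibility identity in seven cases, and estimated in $C^{1,1}$. It fails to be $C^1$ along certain curves, which need their own viscosity inequalities. The case $A=A_0$ needs a further perturbation argument.

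None of these steps occurs here. We never compare two points on different branches, and on $J_\alpha$ we penalize with a rescaling of

$$
\Phi_\alpha(r,z)=\int_0^r\lambda(\rho)\,d\rho+\int_0^zP_\alpha(\lambda(r)+\zeta)\,d\zeta . \tag{2}
$$

The variables $r$ and $z$ are the differences in time and space, $P_\alpha$ inverts the increasing part of $H_\alpha$, and $\lambda$ is an explicit function.

Since $\Phi_\alpha$ depends only on differences, there is no compatibility identity to check. The junction is handled by one sign property, Lemma 4(ii). Making $\lambda$ vanish quadratically at $0$ cancels the square-root singularity that $P_\alpha$ can have when $A=A_0$. This improves $2/5$ to $1/2$ and answers the question in [GK].

Several ideas come from earlier work. The doubling argument is that of [CL], and the slope bound in Lemma 1 is known [CLM, GK]. Guerand [G, Theorem 4.2] used a penalization coupling time and space, with a sign condition on either side of $z=0$, to prove comparison on a single half-line. Testing with slopes on the increasing part of $H_\alpha$ comes from [IM]. Branch-by-branch arguments appear in [LS, M, S].

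## 2. Two facts about the scheme

Replacing $H_\alpha$, $u$, $U$ by $H_\alpha-A$, $u+At$, $U+At$, we assume from now on that

$$
A=0,\qquad\text{so that }\min H_\alpha\le0\text{ for every }\alpha .
$$

Constants $C$ and $O(\cdot)$ depend only on the quantities listed in the Theorem.

**Lemma 1.** *At every grid time, $\mathcal H[U(t,\cdot)]\le\Lambda$. Equivalently, all discrete slopes of $U$ on $J_\alpha$ lie in $I_\alpha$. In particular, $U$ is Lipschitz in $t$ and $x$, uniformly in the mesh.*

*Proof.* The slope $p$ on a cell $[x,x+\Delta x]\subset J_\alpha$ enters $\mathcal H(x)$ through $H_\alpha^-(p)$ and enters $\mathcal H(x+\Delta x)$ through $H_\alpha^+(p)$. This gives the equivalence.

The bound holds at $t=0$. Suppose it holds at time $t$, and put $\kappa=\Delta t/\Delta x$. The next slope on the cell is $p'=p+\kappa(\mathcal H(x)-\mathcal H(x+\Delta x))$. Since $\Lambda=H^-_\alpha(\underline p_\alpha)=H_\alpha^+(\overline p_\alpha)$, condition (CFL) gives

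$$
\underline p_\alpha\le p-\kappa\big(\Lambda-H_\alpha^-(p)\big)\le p'\le p+\kappa\big(\Lambda-H_\alpha^+(p)\big)\le\overline p_\alpha .\qquad\square
$$

Fix $L$, independent of the mesh, such that $u$ and $U$ are $L$-Lipschitz in each variable and $I_\alpha\subset(-L,L)$ for all $\alpha$. Let $\ell=\max_\alpha\max_{[-L,L]}|H_\alpha'|$, and redefine

$$
H_\alpha(p)=H_\alpha(L)+\ell\,(p-L)\qquad\text{for }p>L .
$$

This changes neither $U$ nor $F_A$. The function $u$ is still a solution, because a test function touching it away from the junction has slope in $[-L,L]$ there. Now $H_\alpha^+$ is $\ell$-Lipschitz on $\mathbb R$.

The next lemma lets us treat $u$ and $U$ in the same way.

**Lemma 2.** *Let $v$ be $u$ or $U$. Let $\varphi$ be a test function with $\varphi\ge v$ on the domain of $v$, with equality at a point $(t,x)$ where $t>0$. Then*

$$
\begin{aligned}
\varphi_t(t',x)+\max\{H_\alpha^+(p),H_\alpha^-(q_\alpha)\}&\le0 &&\text{if }x\in J_\alpha\setminus\{0\},\\
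\varphi_t(t',x)+\max\{0,\max_\beta H_\beta^-(q_\beta)\}&\le0 &&\text{if }x=0,
\end{aligned}
$$

*for some $t'\ge0$ with $|t'-t|\le h$. Here $p$ and the $q_\beta$ are values of $\varphi_x$, on the corresponding branch, at points within $h$ of $(t,x)$ in each variable. If instead $\varphi\le v$, the same holds with $\ge0$.*

*Proof.* For $v=u$ this is the definition. For $v=U$, consider the operator

$$
SV=V-\Delta t\,\min\{\Lambda,\mathcal H[V]\}.
$$

By (CFL), the monotone functions $\min\{\Lambda,H_\alpha^\pm\}$ are $(\Delta x/\Delta t)$-Lipschitz on $\mathbb R$. Hence each expression $V(x)-\Delta t\min\{\Lambda,H^\pm_\alpha(D^\mp V(x))\}$ is nondecreasing in all values of $V$. Now $SV(x)$ is a minimum of such expressions, together with $V(0)$ when $x=0$. So $S$ preserves order. By Lemma 1, $U(t,\cdot)=SU(t-\Delta t,\cdot)$.

Write $\varphi^0=\varphi(t-\Delta t,\cdot)$, $\varphi^1=\varphi(t,\cdot)$ and $d=(\varphi^1(x)-\varphi^0(x))/\Delta t$.

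If $\varphi\le U$, then $\varphi^1(x)\ge S\varphi^0(x)$, and so $d+\mathcal H[\varphi^0](x)\ge0$.

If $\varphi\ge U$, then likewise $d+\min\{\Lambda,\mathcal H[\varphi^0](x)\}\le0$. Since $\varphi^1$ touches $U(t,\cdot)$ from above at $x$, we also have $\mathcal H[\varphi^1](x)\le\mathcal H[U(t,\cdot)](x)\le\Lambda$. Thus $d+\mathcal H[\varphi^j](x)\le0$ for $j=0$ or $j=1$.

In both cases, apply the mean value theorem to the difference quotients of $\varphi$. $\square$

## 3. The penalization

For $m\ge0$, let $P_\alpha(m)$ be the largest solution $p$ of $H_\alpha(p)=m$. For $m<0$, put $P_\alpha(m)=P_\alpha(0)+m/\ell$. The function $P_\alpha$ is continuous and increasing. Write $m_+=\max\{m,0\}$.

**Lemma 3.**

* **(a)** *If $m\ge0$, then $H_\alpha(P_\alpha(m))=m$ and $H^-_\alpha(P_\alpha(m))\le0$. If $m\le0$, then $m\le H_\alpha^+(P_\alpha(m))\le0$. In particular, $H_\alpha(P_\alpha(m))\ge m$ for all $m$.*
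* **(b)** *The functions $H_\alpha^\pm\circ P_\alpha$ are locally Lipschitz.*
* **(c)** *There is $K$ such that $P_\alpha(m)=m/\ell+g_\alpha(\sqrt{m_+})$, where each $g_\alpha$ is bounded and $K$-Lipschitz on $[0,\infty)$.*

*Proof.* Drop the index $\alpha$. On $[0,\infty)$ we have $H^+(P(m))=m$ and $H^-(P(m))=\min H\le0$. On $(-\infty,0]$ the function $P$ is affine with slope $1/\ell$, while $H^+$ is nondecreasing and $\ell$-Lipschitz. This proves (a) and (b).

The ratio $(H')^2/(H-\min H)$ is positive and continuous on $(p^0,L]$, and it tends to $2H''(p^0)>0$ at $p^0$. It is therefore bounded below by a positive constant. As $\min H\le0$, we get

$$
0<P'(m)=\frac1{H'(P(m))}\le\frac C{\sqrt m}\qquad\text{for }0<m<H(L).
$$

So $g(\sigma)=P(\sigma^2)-\sigma^2/\ell$ has bounded derivative for $0<\sigma<\sqrt{H(L)}$. It is constant for larger $\sigma$, which proves (c). $\square$

Fix $c\in(0,1]$ with $c/\ell+K\sqrt{2c}<1$, and define

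$$
\lambda(r)=c\int_0^r\min\{1,|\rho|\}\,d\rho,\qquad \mu(r,z)=\lambda(r)+z .
$$

The functions $\lambda'$ and $\sqrt{\lambda_+}$ are Lipschitz, $\lambda(r)-cr$ is bounded, and

$$
0\le\lambda'\le c,\qquad \lambda'\le\sqrt{2c\,|\lambda|}. \tag{3}
$$

Let $\Phi_\alpha$ be given by (2).

**Lemma 4.**

* **(i)** *$\Phi_\alpha\in C^1(\mathbb R^2)$, $\partial_z\Phi_\alpha=P_\alpha(\mu)$, and $\Phi_\alpha(r,0)$ does not depend on $\alpha$.*
* **(ii)** *$\partial_r\Phi_\alpha\le\mu$ if $z\ge0$, and $\partial_r\Phi_\alpha\ge\mu$ if $z\le0$.*
* **(iii)** *On the set $\{\mu\le0\}$, $\partial_r\Phi_\alpha$ coincides with a locally Lipschitz function on $\mathbb R^2$.*
* **(iv)** *$\Phi_\alpha(r,z)/(|r|+|z|)\to+\infty$ as $|r|+|z|\to\infty$.*

*Proof.* The second integral in (2) equals $\int_\lambda^\mu P_\alpha$. This gives (i), together with

$$
\partial_r\Phi_\alpha=\lambda+\lambda'\,\big(P_\alpha(\mu)-P_\alpha(\lambda)\big). \tag{4}
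$$

For all real $\lambda,\mu$ we have $\sqrt{|\lambda|}\,\big|\sqrt{\mu_+}-\sqrt{\lambda_+}\big|\le|\mu-\lambda|$. Indeed, if both are nonnegative, this follows by factoring $\mu-\lambda$. If both are nonpositive, the left side vanishes. If their signs differ, each factor is at most $\sqrt{|\mu-\lambda|}$. Hence Lemma 3(c) and (3) give

$$
|\partial_r\Phi_\alpha-\lambda|\le\big(c/\ell+K\sqrt{2c}\big)\,|\mu-\lambda|\le|z| ,
$$

which implies (ii).

For (iii), look at (4). The functions $\lambda$, $\lambda'$ and $P_\alpha(\lambda)=\lambda/\ell+g_\alpha(\sqrt{\lambda_+})$ are Lipschitz in $r$, and $P_\alpha(\mu)=P_\alpha(0)+\mu/\ell$ when $\mu\le0$.

Finally, $\lambda(r)-cr$ and $P_\alpha(m)-m/\ell$ are bounded, so

$$
\Phi_\alpha(r,z)=\frac c2\,r^2+\frac c\ell\,rz+\frac1{2\ell}\,z^2+O(|r|+|z|).
$$

The quadratic form is positive definite because $0<c<\ell$. This proves (iv). $\square$

## 4. Proof of the Theorem

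Let $(v,w)$ be either $(U,u)$ or $(u,U)$. We bound $v-w$ from above. Take parameters

$$
\varepsilon\ge h,\qquad \delta=h/\varepsilon,\qquad 0<\eta\le1,\qquad 0<\gamma\le\delta .
$$

No constant below depends on them.

Consider points $(t,x)$ in the domain of $v$ and $(s,y)$ in the domain of $w$ such that **$x$ and $y$ lie in a common branch** $J_\alpha$. Put

$$
\Psi=v(t,x)-w(s,y)-\varepsilon\,\Phi_\alpha(r,z)-\eta\,(t+s)-\gamma\,(t^2+x),
\qquad r=\frac{s-t}\varepsilon,\quad z=\frac{x-y}\varepsilon .
$$

The branch is ambiguous only when $x=y=0$. In that case the choice does not matter, by Lemma 4(i).

### Step 1. The maximum point

Since $v$ and $w$ both start from $u_0$, we have $v(t,x)-w(s,y)\le L(t+s+|x-y|)$. Therefore

$$
\Psi\le 2L\min\{t,s\}-\gamma\,(t^2+x)+\varepsilon\,\big[L(|r|+|z|)-\Phi_\alpha(r,z)\big]. \tag{5}
$$

By Lemma 4(iv), $\Psi$ tends to $-\infty$ at infinity, so it attains its maximum. From now on $t,x,s,y,\alpha,r,z$ and $\mu=\mu(r,z)$ refer to a maximum point.

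Replace $(s,y)$ by a point of the domain of $w$, on $J_\alpha$, within $h$ of $(t,x)$ in each variable. This cannot increase $\Psi$, so

$$
\Phi_\alpha(r,z)\le (L+1)(|r|+|z|)+C .
$$

By Lemma 4(iv) again, $|r|+|z|\le C$.

### Step 2. If $t>0$ and $s>0$, then $\eta\le C_0\delta$ for a constant $C_0\ge1$

Freezing $(s,y)$ in $\Psi$ gives a function $\varphi$ that touches $v$ from above at $(t,x)$ on the branch $J_\alpha$. Extend it to the other branches by $\varphi(\tau,\xi)=\varphi(\tau,0)+L\xi$. It still lies above $v$.

Freezing $(t,x)$ gives a function $\psi$ that touches $w$ from below at $(s,y)$. If $x>0$, it is defined on $J_\alpha$, and we extend it by $\psi(\tau,\xi)=\psi(\tau,0)-L\xi$. If $x=0$, every point of $J$ shares a branch with $x$. Then $\psi$ is already defined on all branches, using $\Phi_\beta$ on $J_\beta$, and it is a test function by Lemma 4(i).

Apply Lemma 2 to $\varphi$ and $\psi$. On a branch where the test function is built from $\Phi_\beta$, the slopes that occur are $P_\beta(\mu')+\gamma$ or $P_\beta(\mu')$, with $|\mu'-\mu|\le2\delta$. By Lemma 3(b) and Step 1, the value of $H_\beta^\pm$ at such a slope is $H^\pm_\beta(P_\beta(\mu))+O(\delta)$.

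The time derivatives that occur satisfy $\varphi_t\ge\eta-a$ and $\psi_t=-\eta-b$, where

$$
a=\partial_r\Phi_\alpha(r_1,z),\qquad b=\partial_r\Phi_\alpha(r_2,z),\qquad |r_i-r|\le\delta .
$$

Note that $|\mu(r_i,z)-\mu|\le\delta$. We obtain the following four inequalities; in (7) the terms from the other branches have been dropped.

$$
\eta+H_\alpha(P_\alpha(\mu))\le a+C\delta\qquad\text{if }x>0, \tag{6}
$$

$$
\eta+\max\{0,H_\alpha^-(P_\alpha(\mu))\}\le a+C\delta\qquad\text{if }x=0, \tag{7}
$$

$$
\eta+b\le H_\alpha(P_\alpha(\mu))+C\delta\qquad\text{if }y>0, \tag{8}
$$

$$
\eta+b\le\max\{0,\max_\beta H_\beta^-(P_\beta(\mu))\}+C\delta\qquad\text{if }x=y=0. \tag{9}
$$

There are three cases.

**Case 1: $x>y$.** Then (6) holds. Lemma 4(ii) gives $a\le\mu+\delta$, and Lemma 3(a) gives $H_\alpha(P_\alpha(\mu))\ge\mu$. So $\eta\le C\delta$.

**Case 2: $x\le y$ and $\mu\ge-\delta$.** Then (8) or (9) holds. Since $|\mu-\mu_+|\le\delta$, Lemma 3(a) and (b) show that the right side of either is at most $\mu+C\delta$. Lemma 4(ii) gives $b\ge\mu-\delta$. So $\eta\le C\delta$.

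**Case 3: $x\le y$ and $\mu<-\delta$.** Now $\mu(r_i,z)<0$ for $i=1,2$.

If $y=0$, then $x=z=0$, and Lemma 4(ii) gives $a=\mu(r_1,0)<0$. So (7) yields $\eta\le C\delta$.

If $y>0$, then (8) holds. The inequality in (6) also holds, because when $x=0$ it follows from (7) and $H_\alpha^+(P_\alpha(\mu))\le0$. Adding the two and using Lemma 4(iii), we get $2\eta\le a-b+C\delta\le C\delta$.

This completes Step 2.

### Step 3. Conclusion

Let $(t_0,x_0)$ be a grid point. If $t_0\le4C_0^2h$, then

$$
|U-u|(t_0,x_0)\le2Lt_0\le4LC_0\sqrt{t_0h}.
$$

Otherwise choose

$$
\varepsilon=\sqrt{t_0h}\ge h,\qquad \delta=\sqrt{h/t_0},\qquad \eta=2C_0\delta\le1 .
$$

By Step 2, $\min\{t,s\}=0$ at the maximum point. Then (5) and Lemma 4(iv) give $\max\Psi\le C\varepsilon$. Evaluate $\Psi$ at $(t,x)=(s,y)=(t_0,x_0)$ and let $\gamma\to0$:

$$
(v-w)(t_0,x_0)\le C\varepsilon+2\eta t_0=(C+4C_0)\sqrt{t_0h}.
$$

This holds for both choices of $(v,w)$, and the Theorem is proved. $\blacksquare$

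## 5. Sharpness

The classical upwind example shows that the exponent $1/2$ cannot be improved under (H), whether $A=A_0$ or $A>A_0$.

Take $H_1$ satisfying (H) with $H_1(p)=p$ on $[1,3]$. Let $u_0(x)=2x+|x-1|$ on $J_1$ and $u_0=1$ on the other branches. Let $\Delta t=\kappa\Delta x$, where $\kappa\in(0,1)$ is a fixed rational number small enough for (CFL).

Fix a small rational $t>0$. Near the point $1+t$ of $J_1$ the junction has no influence at time $t$, so

$$
u(t,x)=u_0(x-t),\qquad U(t,x)=\mathbb E\,u_0(x-B\Delta x),
$$

where $B$ is binomial with parameters $t/\Delta t$ and $\kappa$. Along meshes containing $(t,1+t)$, the central limit theorem gives

$$
(U-u)(t,1+t)=\Delta x\;\mathbb E|B-\mathbb EB|\sim\sqrt{\tfrac2\pi(1-\kappa)\,t\,\Delta x}\qquad\text{as }\Delta x\to0 .
$$

## References

[BBCI] G. Barles, A. Briani, E. Chasseigne, C. Imbert, *Flux-limited and classical viscosity solutions for regional control problems*, arXiv:1611.01977.

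[CCP] E. Carlini, V. Coscetti, M. Pozza, *Error estimate for a semi-Lagrangian scheme for Hamilton–Jacobi equations on networks*, arXiv:2411.02356.

[CFF] E. Carlini, A. Festa, N. Forcadel, *A semi-Lagrangian scheme for Hamilton–Jacobi–Bellman equations on networks*, SIAM J. Numer. Anal. 58 (2020), 3165–3196.

[CL] M. G. Crandall, P.-L. Lions, *Two approximations of solutions of Hamilton–Jacobi equations*, Math. Comp. 43 (1984), 1–19.

[CLM] G. Costeseque, J.-P. Lebacque, R. Monneau, *A convergent scheme for Hamilton–Jacobi equations on a junction: application to traffic*, Numer. Math. 129 (2015), 405–447.

[G] J. Guerand, *Classification of nonlinear boundary conditions for 1D nonconvex Hamilton–Jacobi equations*, arXiv:1609.08867.

[GK] J. Guerand, M. Koumaiha, *Error estimates for a finite difference scheme associated with Hamilton–Jacobi equations on a junction*, Numer. Math. 142 (2019). Numbering refers to arXiv:1502.07158.

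[IM] C. Imbert, R. Monneau, *Flux-limited solutions for quasi-convex Hamilton–Jacobi equations on networks*, Ann. Sci. Éc. Norm. Supér. 50 (2017), 357–448.

[LS] P.-L. Lions, P. E. Souganidis, *Viscosity solutions for junctions: well posedness and stability*, Rend. Lincei Mat. Appl. 27 (2016), 535–545.

[M] P. S. Morfe, *Convergence & rates for Hamilton–Jacobi equations with Kirchoff junction conditions*, arXiv:1807.01286.

[S] A. Siconolfi, *Time-dependent Hamilton–Jacobi equations on networks*, J. Math. Pures Appl. 163 (2022), 702–738.
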